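# A short proof of the Γ-convergence characterization of large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mariani proved that, on a Polish space, the large deviation bounds are equivalent to Γ-convergence bounds for the rescaled relative entropies. They are also equivalent to Γ-convergence bounds for the log-probabilities of compact sets, and to Laplace bounds with varying integrands. We give a short proof of all these equivalences in their original generality. It rests on one explicit sequence of test functions $V_n$, which is asymptotically optimal in the entropy inequality at all points at once. As a by-product, a weak large deviation principle is exactly the Γ-convergence of $V_n$ on the state space itself.

## 1. The theorem

Let $X$ be a Polish space with a compatible metric $d<1$ and open balls $B_r(x)$. Thus $B_1(x)=X$. Let $\mathcal P(X)$ be the space of Borel probability measures with the narrow topology. Let $\mathfrak K(X)$ be the space of nonempty compact sets with the Hausdorff metric.

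Fix $\mu_n\in\mathcal P(X)$ and positive numbers $a_n\to\infty$. For Borel sets $A$, Borel functions $f$ and $\nu\in\mathcal P(X)$, put

$$
c_n(A)=-\frac1{a_n}\log\mu_n(A),\qquad
\Lambda_n(f)=\frac1{a_n}\log\mu_n(e^{a_nf}),
$$

$$
H_n(\nu)=\sup_{f\text{ bounded Borel}}\{\nu(f)-\Lambda_n(f)\}.
$$

So $H_n(\nu)$ is the relative entropy $H(\nu|\mu_n)$ divided by $a_n$. Let $l_n$ be the restriction of $c_n$ to $\mathfrak K(X)$.

Write $\lim^-=\liminf$ and $\lim^+=\limsup$. The lower and upper Γ-limits of extended real functions $F_n$ on a metrizable space are

$$
\Gamma^\pm F_n(z)=\inf_{z_n\to z}\ {\lim}^\pm\, F_n(z_n)
=\sup_{U\ni z,\ U\text{ open}}\ {\lim}^\pm\, \inf_U F_n. \tag{1}
$$

These are the two usual definitions, and they agree by [DM, Proposition 8.1]. Γ-convergence to $F$ means $\Gamma^-F_n=\Gamma^+F_n=F$.

Finally, fix a countable base $U_0=X,U_1,U_2,\dots$ of open sets, with repetitions allowed. Our test functions are

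$$
V_n(x)=\sup_{i:\ x\in U_i}\Big(c_n(U_i)-\frac{i}{a_n}\Big). \tag{2}
$$

They are Borel, and the term $i=0$ shows that they take values in $[0,\infty]$.

**Theorem A (lower bound).** *For a Borel function $I:X\to[0,\infty]$, the following are equivalent.*

- **(P1)** $\limsup_n c_n(O)\le\inf_O I$ for every open $O$.
- **(P2)** For all Borel $\varphi_n:X\to[-\infty,\infty]$,
$$\liminf_n\Lambda_n(\varphi_n)\ge\sup_{x:\,I(x)<\infty}\{\Gamma^-\varphi_n(x)-I(x)\}.$$
- **(H1)** $\Gamma^+H_n(\delta_x)\le I(x)$ for every $x\in X$.
- **(H2)** $\Gamma^+H_n(\nu)\le\nu(I)$ for every $\nu\in\mathcal P(X)$.
- **(L)** $\Gamma^+l_n(K)\le\inf_K I$ for every $K\in\mathfrak K(X)$.
- **(V)** $\Gamma^+V_n\le I$.

**Theorem B (upper bound).** *For a lower semicontinuous $I:X\to[0,\infty]$, the following are equivalent.*

- **(P1)** $\liminf_n c_n(K)\ge\inf_K I$ for every compact $K$.
- **(P2)** Let $\varphi_n:X\to(-\infty,\infty]$ be Borel and bounded below uniformly in $n$. Put $Z_n(A)=\mu_n(\mathbf 1_Ae^{-a_n\varphi_n})$. If
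$$\inf_{K\text{ compact}}\ \limsup_n\frac{Z_n(K^c)}{Z_n(X)}=0\qquad(\text{with }0/0=0), \tag{3}$$
then
$$\limsup_n\Lambda_n(-\varphi_n)\le-\inf_X\,(\Gamma^-\varphi_n+I). \tag{4}$$
- **(H1)** $\Gamma^-H_n(\delta_x)\ge I(x)$ for every $x\in X$.
- **(H2)** $\Gamma^-H_n(\nu)\ge\nu(I)$ for every $\nu\in\mathcal P(X)$.
- **(L)** $\Gamma^-l_n(K)\ge\inf_K I$ for every $K\in\mathfrak K(X)$.
- **(V)** $\Gamma^-V_n\ge I$.

*If $(\mu_n)$ is exponentially tight, these are also equivalent to each of the following.*

- **(P3)** $\liminf_n c_n(C)\ge\inf_C I$ for every closed $C$.
- **(P4)** Statement (P2) holds without the hypothesis (3).

**Theorem C (tightness).** *The following are equivalent.*

- **(P)** $(\mu_n)$ is exponentially tight, that is, $\sup_{K\text{ compact}}\liminf_n c_n(K^c)=\infty$.
- **(H)** For every $M>0$, the set $\bigcup_n\{H_n\le M\}$ is relatively compact in $\mathcal P(X)$.
- **(L′)** For every $M>0$, some compact set meets every $Q\in\bigcup_n\{l_n\le M\}$.

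In particular, $(\mu_n)$ satisfies the weak large deviation principle with speed $(a_n)$ and lower semicontinuous rate $I$ if and only if $H_n$ Γ-converges to $\nu\mapsto\nu(I)$. This holds if and only if $V_n$ Γ-converges to $I$.

## 2. Previous work and what is new

Without the conditions (V), Theorems A and B are the main result of Mariani [M, Theorems 3.4 and 3.5]. Theorem C is its companion [M, Theorem 3.3]. Condition (L′) replaces a clause that is false as printed, and (3) corrects a misprint. Both points are justified in Section 5.

Earlier, Léonard [L] derived the Γ-convergence of rescaled entropies from a large deviation principle with a coercive rate. He used the Laplace–Varadhan principle and convex duality, and he credits a variant to Dawson and Gärtner [DG]. Later accounts [F, GTT] refer to [M] for the equivalence. The proof in [M] is the only earlier proof of the full statement that I know.

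The full statement does not follow by simply inserting Varadhan's lemma into the definition of $H_n$. That argument needs $\limsup_n\Lambda_n(f)\le0$ for bounded continuous $f\le I$, which can fail when the upper bound holds only on compact sets. An example is $\mu_n=\delta_n$ on $\mathbb R$, with $I\equiv\infty$ and $f\equiv1$.

**The new contribution is the proof through (2).** It compares with the original as follows.

| Step | In [M] | Here |
|---|---|---|
| Dirac masses | Separate arguments for the two bounds | One cycle of four inequalities for both |
| B(H2) | Nested finite partitions with null boundaries, splitting of the entropy over the cells, and a limit along the partitions | Test against $V_n$ |
| B(P2), B(P4) | Tilted measures, Prokhorov's theorem, B(H2), a Fatou lemma proved with the partitions, and a cut-off | Bound the integrand by a multiple of $e^{a_nV_n}$ |
| A(H2) | A diagonal argument, then Jensen's inequality for a functional on $\mathcal P(X)$ | One explicit recovery sequence |
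| A(P2) | Recovery sequences localized by an entropy estimate, and the same Fatou lemma | Restrict the integral to a neighbourhood |

The proof also gives the conditions (V), and it removes the lower semicontinuity assumed for A(L) in [M]. It uses no theorem of large deviation theory, and nothing about relative entropy beyond the definition above.

Several ideas are borrowed.

- The local rates $I^\pm$ below are classical; see [DZ, Section 4.1].
- As a consequence of his theorem, Mariani writes $I^\pm(x)$ as a supremum over sequences of test functions, with a different family for each $x$ [M, Proposition 4.1]. Formula (2) merges such tests into one, and we use it to prove the theorem. The penalty on the index is the device of two-part codes in information theory [BC].
- Conditioning on balls, the implication (P1)⇒(L) in Theorem B, and the idea of the proof of Theorem C follow [M].
- The argument for A(P2) is that of [DZ, Lemma 4.3.4]. The limit passage in B(H2) is the usual one for Fatou's lemma with varying measures; compare [S].

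Besides (1) and elementary integration theory, we use three textbook facts [B, Sections 1, 2 and 5].

- *Inner regularity.* For $\mu\in\mathcal P(X)$ and Borel $A$, we have $\mu(A)=\sup\{\mu(Q):Q\subset A\text{ compact}\}$.
- *Portmanteau theorem.* If $\nu_n\to\nu$ and $g:X\to[0,\infty]$ is lower semicontinuous, then $\liminf_n\nu_n(g)\ge\nu(g)$.
- *Prokhorov's theorem*, for Theorem C only. A subset of $\mathcal P(X)$ is relatively compact if and only if it is tight.

## 3. The test functions

If $\mu_n(A)>0$, write $\mu_n^A=\mu_n(\,\cdot\mid A)$. For bounded Borel $f$, convexity of the exponential gives

$$
\mu_n^A(f)\le\frac1{a_n}\log\mu_n^A(e^{a_nf})\le\Lambda_n(f)+c_n(A),
\qquad\text{so}\qquad H_n(\mu_n^A)\le c_n(A). \tag{5}
$$

The functions $V_n$ bound the entropy from the other side.

**Lemma 1.** *For all $n$ and all $\nu\in\mathcal P(X)$,*
$$
\mu_n(e^{a_nV_n})\le e\qquad\text{and}\qquad \nu(V_n)\le H_n(\nu)+\frac1{a_n}.
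$$

*Proof.* The union of the $\mu_n$-null sets $U_i$ is null. Outside it,
$$
e^{a_nV_n}\le\sum_{i:\ \mu_n(U_i)>0}e^{-i}\,\frac{\mathbf 1_{U_i}}{\mu_n(U_i)}.
$$
The right side has integral at most $\sum_{i\ge0}e^{-i}<e$. For the second inequality, take $f=\min(V_n,k)$ in the definition of $H_n$ and let $k\to\infty$. ∎

Define the local rates
$$
I^\pm(x)=\sup_{U\ni x,\ U\text{ open}}\ {\lim}^\pm\, c_n(U).
$$

**Lemma 2.** *For either sign and every $x\in X$,*
$$
I^\pm(x)=\Gamma^\pm V_n(x)=\Gamma^\pm H_n(\delta_x)=\Gamma^\pm l_n(\{x\}).
$$
*Moreover, $\Gamma^\pm l_n(K)\le I^\pm(x)$ for every compact $K\ni x$.*

*Proof.* We show that each of the four quantities is at most the next, cyclically.

(i) By (2), $\inf_{U_i}V_n\ge c_n(U_i)-i/a_n$. Take $\lim^\pm$ and then the supremum over $U_i\ni x$. Since the $U_i$ form a base, $I^\pm(x)\le\Gamma^\pm V_n(x)$.

(ii) Let $\nu_n\to\delta_x$ and let $U\ni x$ be open. Then $\nu_n(U)\to1$. Since $V_n\ge0$, Lemma 1 gives
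$$
\nu_n(U)\inf_UV_n\le H_n(\nu_n)+1/a_n.
$$
Hence $\Gamma^\pm V_n(x)\le\Gamma^\pm H_n(\delta_x)$.

(iii) Let $K_n\to\{x\}$. Put $\nu_n=\mu_n^{K_n}$ if $\mu_n(K_n)>0$, and $\nu_n=\delta_x$ otherwise. Then $\nu_n\to\delta_x$. Also $H_n(\nu_n)\le l_n(K_n)$, by (5) in the first case and because $l_n(K_n)=\infty$ in the second. Hence $\Gamma^\pm H_n(\delta_x)\le\Gamma^\pm l_n(\{x\})$.

(iv) Let $K\ni x$ be compact. For compact $Q\subset B_r(x)$, the set $K\cup Q$ is at Hausdorff distance less than $r$ from $K$, and $l_n(K\cup Q)\le c_n(Q)$. By inner regularity, the infimum of $l_n$ over the $r$-ball about $K$ is at most $c_n(B_r(x))$. Hence $\Gamma^\pm l_n(K)\le I^\pm(x)$. The case $K=\{x\}$ closes the cycle. ∎

## 4. Proofs of the theorems

### Proof of Theorem A

Condition (P1) says that $\limsup_nc_n(O)\le I(x)$ whenever $O$ is open and $x\in O$. In other words, it says that $I^+\le I$. By Lemma 2, it is equivalent to each of (V), (H1) and (L). Also, (H1) is a special case of (H2). Three implications remain.

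**(P1)⇒(P2).** Let $I(x)<\infty$ and let $t<\Gamma^-\varphi_n(x)$ be real. By (1), there is an open $U\ni x$ on which $\varphi_n>t$ for all large $n$. For those $n$ we have $\Lambda_n(\varphi_n)\ge t-c_n(U)$. Thus $\liminf_n\Lambda_n(\varphi_n)\ge t-I(x)$.

**(P2)⇒(P1).** Take $\varphi_n=0$ on $O$ and $\varphi_n=-\infty$ elsewhere. Then $\Lambda_n(\varphi_n)=-c_n(O)$, and $\Gamma^-\varphi_n=0$ on $O$.

**(P1)⇒(H2).** We may assume $\nu(I)<\infty$, and we consider only points with $I(x)<\infty$. Let $r_n(x)$ be the smallest $r\in\{1,\frac12,\dots,\frac1n\}$ such that
$$
c_n(B_r(x))\le I(x)+r.
$$
The value $r=1$ always qualifies. By (P1), each fixed $r=1/k$ qualifies for all large $n$, so $r_n(x)\to0$. The ball $A_n(x)=B_{r_n(x)}(x)$ has positive $\mu_n$-measure. Put
$$
\nu_n=\int\mu_n^{A_n(x)}\,\nu(dx).
$$
Both $r_n$ and the integrand are Borel, because $x\mapsto\mu_n(A\cap B_r(x))$ is Borel for each Borel $A$ and each $r$, by Fubini's theorem.

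For bounded continuous $f$ we have $\mu_n^{A_n(x)}(f)\to f(x)$. So $\nu_n\to\nu$ by dominated convergence. For bounded Borel $f$, integrating (5) gives
$$
\nu_n(f)-\Lambda_n(f)\le\int c_n(A_n(x))\,\nu(dx)\le\nu(I)+\nu(r_n).
$$
Hence $H_n(\nu_n)\le\nu(I)+\nu(r_n)$, and $\nu(r_n)\to0$ by dominated convergence. ∎

### Proof of Theorem B

Lemma 2 gives (L)⇒(H1)⇔(V), and (H1) is a special case of (H2). For the first six conditions it therefore suffices to prove (V)⇒(H2) and (V)⇒(P2)⇒(P1)⇒(L).

**(V)⇒(H2).** Put
$$
g_m(x)=\sup_{U\ni x,\ U\text{ open}}\ \inf_{n\ge m}\ \inf_UV_n.
$$
Then $g_m$ is lower semicontinuous, and $0\le g_m\le V_n$ for $n\ge m$. By (1), $g_m$ increases to $\Gamma^-V_n\ge I$. If $\nu_n\to\nu$, Lemma 1 and the portmanteau theorem give
$$
\liminf_nH_n(\nu_n)\ge\liminf_n\nu_n(g_m)\ge\nu(g_m).
$$
Let $m\to\infty$ and use monotone convergence.

**(V)⇒(P2).** Fix a real $t<\inf_X(\Gamma^-\varphi_n+I)$. By (V) and (1), every point has a neighbourhood on which $\varphi_n+V_n>t$ for all large $n$. Finitely many of these cover a given compact set $K$. So Lemma 1 gives
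$$
Z_n(K)\le e^{-a_nt}\,\mu_n(e^{a_nV_n})\le e^{1-a_nt}\qquad\text{for all large }n. \tag{6}
$$
By (3), we can choose $K$ such that $Z_n(X)\le2Z_n(K)$ for all large $n$. Since $\Lambda_n(-\varphi_n)=a_n^{-1}\log Z_n(X)$, we get $\limsup_n\Lambda_n(-\varphi_n)\le-t$. This proves (4).

**(P2)⇒(P1).** Take $\varphi_n=\varphi$, where $\varphi=0$ on $K$ and $\varphi=+\infty$ elsewhere. Then $Z_n(K^c)=0$, so (3) holds. Since $K$ is closed, $\Gamma^-\varphi_n=\varphi$. So (4) is the inequality in (P1).

**(P1)⇒(L).** Let $K_n\to K$ and $t<\inf_KI$. The open set $\{I>t\}$ contains $K$, so it contains $Q=K\cup\bigcup_{n\ge m}K_n$ for some $m$. The set $Q$ is compact: given an open cover, finitely many members cover $K$, and these also cover all but finitely many $K_n$. Hence
$$
\liminf_nl_n(K_n)\ge\liminf_nc_n(Q)\ge\inf_QI\ge t.
$$

Now assume exponential tightness.

**(V)⇒(P4).** Suppose $\varphi_n\ge-b$ for all $n$, and let $t$ be as above. Choose a compact $K$ with $c_n(K^c)\ge b+t$ for all large $n$. Then $Z_n(K^c)\le e^{-a_nt}$. Adding (6), whose proof did not use (3), gives $Z_n(X)\le(1+e)e^{-a_nt}$ for all large $n$. This proves (4).

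**(P4)⇒(P3)⇒(P1).** For the first implication, take $\varphi_n=0$ on $C$ and $+\infty$ elsewhere. The second holds because compact sets are closed. ∎

### Proof of Theorem C

**(P)⇒(H).** Given $R>0$, choose a compact $K$ with $c_n(K^c)\ge R$ for all large $n$. By inner regularity, we can enlarge $K$ so that this holds for every $n$. Then $\Lambda_n(R\mathbf 1_{K^c})\le(\log2)/a_n$. So $H_n(\nu)\le M$ implies
$$
R\,\nu(K^c)\le M+\frac{\log2}{\min_ka_k}.
$$
As $R$ is arbitrary, $\bigcup_n\{H_n\le M\}$ is tight, hence relatively compact.

**(H)⇒(L′).** By (5) and Prokhorov's theorem, the family of all measures $\mu_n^Q$ with $l_n(Q)\le M$ is tight. A compact set to which they all give positive mass meets every such $Q$.

**(L′)⇒(P).** Let $K$ be the compact set given for $M$. Every compact $Q\subset K^c$ has $c_n(Q)>M$ for all $n$. By inner regularity, $c_n(K^c)\ge M$ for all $n$. ∎

## 5. Comparison with the printed statements

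This section is not used in the proofs. It shows that the differences from the wording of [M] are necessary.

**Condition (L′).** In place of (L′), [M, Theorem 3.3] requires each set $\bigcup_n\{l_n\le M\}$ to be relatively compact in $\mathfrak K(X)$. If $X$ is compact, so is $\mathfrak K(X)$, and this condition holds automatically, as do (P), (H) and (L′).

If $X$ is not compact, the printed condition never holds. Take a compact $Q$ and $M>0$ with $l_1(Q)\le M$, and points $x_j$ with no convergent subsequence. The sets $Q\cup\{x_j\}$ lie in $\{l_1\le M\}$. If a subsequence converged to a compact $K$, then $d(x_j,K)\to0$ along it, and $(x_j)$ would have a convergent subsequence. On the other hand, a constant sequence of Dirac masses is exponentially tight. So the printed clause is false on every noncompact $X$.

**Hypothesis (3).** It is printed in [M] with $\sup_K$ in place of $\inf_K$. The proof there uses it as tightness of the tilted measures, which is (3). The printed hypothesis is stronger than (3), so our proof of (4) covers it. But it would make (P2) vacuous. For $x\ne y$ we have $Z_n(\{x\}^c)+Z_n(\{y\}^c)\ge Z_n(X)$. So if $X$ has two points, the printed hypothesis forces $Z_n(X)=0$ for all large $n$.

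**Two implicit conventions in B(P2).** The lower bound on $\varphi_n$ must be uniform in $n$. To see this, take $X=\{0,1\}$, $a_n=n$ and $\mu_n(\{1\})=e^{-n^2}$. The large deviation principle holds with $I(0)=0$ and $I(1)=\infty$. For $\varphi_n=-2n^2\mathbf 1_{\{1\}}$ we get $\Lambda_n(-\varphi_n)\ge n$, whereas the bound in [M] would be $0$.

Vanishing denominators must also be allowed in (3). On $X=\{0,1,2,\dots\}$, let $\mu_n=\delta_0$ for even $n$ and $\mu_n=\delta_n$ for odd $n$. No sequence with positive denominators satisfies (3). Restricted to such sequences, (P2) would hold for every $I$, although (P1) fails when $I(0)>0$.
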